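# DELIGNE SYSTEMS AND THEIR EQUATIONS

Claude

*Autonomous unpublished manuscript*

Abstract. Brosnan, Pearlstein and Robles proved that the Deligne systems of a given $\mathrm{sl}_2$-type form an algebraic variety. We give a short proof, for any number of variables and over any field of characteristic zero. The point is that the only axioms which are not closed conditions depend on the type alone, so they never need to be verified. What remains is an explicit list of equations of degree at most two. An appendix proves the theorem of Deligne by which the type is defined.

## 1. Introduction

By the work of Schmid [10], a degenerating variation of Hodge structure is approximated near a normal crossing boundary by a nilpotent orbit $\exp(\sum_j z_jN_j)F$. The $\mathrm{SL}_2$-orbit theorem of Cattani, Kaplan and Schmid [2] attaches to this orbit a family of commuting standard triples

$$(\hat N_1,H_1,\hat N_1^+),\ \dots,\ (\hat N_r,H_r,\hat N_r^+). \tag{1.1}$$

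Deligne [7] found that (1.1) can be computed by linear algebra from the weight filtration $W$, the operators $N_j$, and one grading $Y$. Data to which his construction applies are now called Deligne systems [11, 8]. The filtration $W$ together with (1.1) is the $\mathrm{sl}_2$-type of the system.

To classify nilpotent orbits one can therefore fix a type and ask which systems have it. Brosnan, Pearlstein and Robles showed that these form an algebraic variety [1, Theorem 6.55]. They first identify the one-variable systems with the points of an equivariant vector bundle over a space of gradings [1, Lemmas 6.47–6.50]. They then induct on the number of variables, forming a fiber product and cutting out a subvariety at each stage. The axioms are checked once for the bundle and again for the fiber product. We are not aware of any other proof.

The proof given here needs neither the bundle nor the fiber products, and it treats all $r$ at once. The type determines the intermediate weight filtrations. Once these are fixed, every axiom is a polynomial equation, except for the Lefschetz isomorphisms which define relative weight filtrations. Those isomorphisms involve $N_j$ only through its action on an associated graded space, and that action is prescribed by the type. Since they hold for one system of the given type, they hold for every solution of the equations.

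Section 2 recalls the definitions, and §3 contains the whole proof. It uses Deligne's theorem only to the extent needed to define the type. In §4 we read off the shape of the variety from its equations. Deligne's theorem is proved in Appendix A, so the only facts taken on trust are the finite dimensional representation theory of $\mathrm{sl}_2$ and the uniqueness of relative weight filtrations. The parts of [1] on Levi orbits, signed Young diagrams and the correction to [8] are not considered here.

## 2. Deligne systems

2.1. **Filtrations and gradings.** Let $V$ be a finite dimensional vector space over a field $K$ of characteristic zero. Filtrations are finite and increasing, and $E_k(Y)$ is the $k$-eigenspace of $Y$. Put

$$\mathrm{gl}_{-m}(W)=\{X\in \mathrm{gl}(V)\mid XW_k\subset W_{k-m}\text{ for all }k\}.$$

An endomorphism $Y$ *grades* $W$ if $W_k=\bigoplus_{i\le k}E_i(Y)$ for every integer $k$. This is equivalent to the affine-linear condition

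$$(Y-k)W_k\subset W_{k-1}\quad\text{for all }k. \tag{2.1}$$

Indeed, (2.1) implies that a product of distinct factors $Y-i$ kills $V$, and that the eigenvalues of $Y$ are $\le k$ on $W_k$ and $>k$ on $V/W_k$. When $Y$ grades $W$, the space $\mathrm{gl}_{-m}(W)$ is the sum of the eigenspaces of $\operatorname{ad}Y$ with eigenvalue $\le -m$.

Let $N\in\mathrm{gl}_0(W)$. A filtration $M$ is the *weight filtration of $N$ relative to $W$* if $N\in \mathrm{gl}_{-2}(M)$ and the maps

$$N^\ell: Gr^M_{k+\ell}Gr^W_k\to Gr^M_{k-\ell}Gr^W_k\qquad(k\in\mathbb Z,\ \ell\ge0) \tag{2.2}$$

are isomorphisms. There is at most one such filtration [6, 1.6.13], and it is written $M(N,W)$.

*Definition* 2.3 ([11, 8, 1]). A *Deligne system* $(W,N_1,\dots,N_r;Y)$ consists of a filtration $W=W^0$ and endomorphisms of $V$ such that:

(a) The $N_j$ are nilpotent, commute with one another and preserve $W$.

(b) $W^j=M(N_j,W^{j-1})$ exists for $1\le j\le r$.

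(c) If $U=W^k_\ell$ with $0\le k<j-1$, then $W^j|_U=M(N_j|_U,W^{j-1}|_U)$.

(d) $N_j\in\mathrm{gl}_0(W^k)$ for all $k$, and $N_j\in\mathrm{gl}_{-2}(W^k)$ for $k\ge j$.

(e) $Y$ grades $W^r$, preserves every $W^k$, and satisfies $[Y,N_j]=-2N_j$ for all $j$.

2.2. **The $\mathrm{sl}_2$-type.** Let $(W,N;Y)$ be a one-variable system and let $Y'$ be a grading of $W$ which commutes with $Y$. Put $H=Y-Y'$, and let $\hat N$ be the component of $N$ of weight zero for $\operatorname{ad}Y'$. Then $[H,\hat N]=-2\hat N$. Under the identification $E_k(Y')\cong Gr^W_k$, the isomorphism (2.2) becomes

$$\hat N^\ell:E_\ell(H)\cap E_k(Y')\to E_{-\ell}(H)\cap E_k(Y').$$

Hence there is a unique $\hat N^+$ with $[H,\hat N^+]=2\hat N^+$ and $[\hat N^+,\hat N]=H$, and it commutes with $Y'$. We call $(\hat N,H,\hat N^+)$ the *triple of $Y'$*.

**Theorem 2.4** (Deligne [7]; see [11, Theorems 1 and 2]).

(i) *For a one-variable system $(W,N;Y)$, there is exactly one grading $Y'=Y'(N,Y)$ of $W$ which commutes with $Y$ and whose triple satisfies*

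$$[\hat N^+,N]=H. \tag{2.5}$$

(ii) *Let $(W,N_1,\dots,N_r;Y)$ be a Deligne system, and let $Y'$ be the grading which* (i) *attaches to $(W^{r-1},N_r;Y)$. Then $(W,N_1,\dots,N_{r-1};Y')$ is a Deligne system. One may therefore define $Y^r=Y$ and $Y^{j-1}=Y'(N_j,Y^j)$, with triple $(\hat N_j,H_j,\hat N_j^+)$, for $j=r,\dots,1$.*

(iii) *These $r$ triples commute with one another and with $Y^0$.*

Equation (2.5) is the usual condition $[N-\hat N,\hat N^+]=0$. Part (iii) will not be needed until §4.

*Definition* 2.6 ([1, Definition 6.44]). The *$\mathrm{sl}_2$-type* of the system is $(W,\hat N_1,H_1,\dots,\hat N_r,H_r)$.

The type determines the operators $\hat N_j^+$. Moreover, since $H_j=Y^j-Y^{j-1}$,

$$Y^j=Y-H_{j+1}-\cdots-H_r\qquad(0\le j\le r). \tag{2.7}$$

## 3. Algebraicity

We need one standard observation.

**Lemma 3.1.** *Suppose that $M=M(\tilde N,W)$. If $N\in\mathrm{gl}_{-2}(M)$ and $N-\tilde N\in\mathrm{gl}_{-1}(W)$, then $M=M(N,W)$.*

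*Proof.* The two operators agree on $Gr^W$, so they induce the same maps (2.2). □

**Theorem 3.2** (cf. [1, Theorem 6.55]). *The set $\mathcal S$ of Deligne systems $(W,N_1,\dots,N_r;Y)$ of a given $\mathrm{sl}_2$-type is an algebraic variety. More precisely, it is the zero set in $\mathrm{gl}(V)^{r+1}$ of polynomials over $K$ of degree at most two in $(N_1,\dots,N_r,Y)$.*

*Proof.* We may assume that $\mathcal S$ contains a system $\tilde S=(W,\tilde N_1,\dots,\tilde N_r;\tilde Y)$.

For any member of $\mathcal S$ we have $[Y^j,\hat N_j]=-2\hat N_j$, so $\hat N_j\in\mathrm{gl}_{-2}(W^j)$. We also have $N_j-\hat N_j\in\mathrm{gl}_{-1}(W^{j-1})$. Lemma 3.1 gives $W^j=M(\hat N_j,W^{j-1})$. Thus all members of $\mathcal S$ have the same filtrations $W^0,\dots,W^r$, which we now fix.

For an arbitrary point $(N_1,\dots,N_r,Y)$ of $\mathrm{gl}(V)^{r+1}$, *define* $Y^j$ by (2.7). Impose the following conditions for $1\le i,j\le r$ and $0\le k\le r$:

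(E1) $Y^k$ grades $W^k$, and $Y\in\mathrm{gl}_0(W^k)$;

(E2) $N_j\in\mathrm{gl}_0(W^k)$, and $N_j\in\mathrm{gl}_{-2}(W^k)$ if $k\ge j$;

(E3) $N_j-\hat N_j\in\mathrm{gl}_{-1}(W^{j-1})$;

(E4) $[Y^{j-1},H_j]=[Y^{j-1},\hat N_j]=0$ and $[\hat N_j^+,N_j]=H_j$;

(E5) $[Y,N_j]=-2N_j$ and $[N_i,N_j]=0$.

In view of (2.1), conditions (E1)–(E4) are affine-linear, and (E5) is quadratic. Members of $\mathcal S$ satisfy them by Definitions 2.3 and 2.6. We show that every solution belongs to $\mathcal S$.

*A solution is a Deligne system.* Let $U$ be either $V$ or a subspace $W^k_\ell$ with $k<j-1$. Axioms (b) and (c) for $\tilde S$ say that

$$W^j|_U=M(\tilde N_j|_U,W^{j-1}|_U).$$

By (E2), $N_j$ preserves $U$ and lies in $\mathrm{gl}_{-2}(W^j)$. Since both $N_j$ and $\tilde N_j$ satisfy (E3), their difference lies in $\mathrm{gl}_{-1}(W^{j-1})$. Lemma 3.1, applied on $U$, therefore allows us to replace $\tilde N_j$ by $N_j$ in the display. This proves (b) and (c), with the fixed filtrations $W^j$. Axioms (a), (d) and (e) are contained in (E1), (E2) and (E5); note that $N_j$ is nilpotent because it lies in $\mathrm{gl}_{-2}(W^r)$.

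*It has the given type.* Deligne's construction starts from $Y^r=Y$. Suppose that it has reached $Y^j$. By (E1) and (E4), $Y^{j-1}$ grades $W^{j-1}$ and commutes with $Y^j=Y^{j-1}+H_j$. By (E3) and (E4), the component of $N_j$ of weight zero for $\operatorname{ad}Y^{j-1}$ is $\hat N_j$. So the triple of $Y^{j-1}$ is $(\hat N_j,H_j,\hat N_j^+)$, and the last equation of (E4) is (2.5). The next step of the construction therefore yields $Y^{j-1}$ and the prescribed triple. □

*Remark* 3.3. The coordinates used in [1] are $Y^{j-1}$ and $N_j-\hat N_j$ for $1\le j\le r$. By (2.7) they are affine-linear functions of ours, and conversely, so the two proofs produce the same variety. The identity $W^j=M(\hat N_j,W^{j-1})$ is also noted in [1], and Lemma 3.1 is used there in passing, in the proof of Lemma 6.50. The shortcut here is to use (2.7) to make Deligne's conditions linear, and to inherit (b) and (c) from $\tilde S$.

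*Remark* 3.4. The system $\tilde S$ and its type extend to any field $L\supset K$. Hence the solutions of (E1)–(E5) over $L$ are exactly the Deligne systems of the given type on $V\otimes_K L$. One may also require the $N_j$ to be infinitesimal isometries of given forms on $Gr^W$, to lie in a given Lie algebra, or to be horizontal for a given filtration $F$. Each of these adds only linear equations.

## 4. Structure and examples

The equations simplify further once $Y$ is fixed. We can fix it by means of the following well-known fact (cf. [2, Proposition 2.2]).

**Lemma 4.1.** *If $Y'$ and $Y''$ grade $W$, there is a unique $g\in1+\mathrm{gl}_{-1}(W)$ with $gY'g^{-1}=Y''$. It is given by a noncommutative polynomial in $Y'$ and $Y''$ which depends only on $W$.*

*Proof.* Let $p'_k$ and $p''_k$ be the eigenprojections of $Y'$ and $Y''$. They are polynomials in $Y'$ and $Y''$ by Lagrange interpolation. Then $g=\sum_kp''_kp'_k$ induces the identity on $Gr^W$ and satisfies $gY'=Y''g$. Uniqueness holds because no nonzero element of $\mathrm{gl}_{-1}(W)$ commutes with $Y'$. □

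Keep the notation of §3. Let $G$ be the group of elements of $1+\mathrm{gl}_{-1}(W)$ which commute with the triples (1.1); it is an affine subspace of $\mathrm{gl}(V)$. Let $\mathcal Z\subset\mathcal S$ be the locus $Y=\tilde Y$.

**Corollary 4.2.** *Conjugation gives an isomorphism of varieties $G\times\mathcal Z\to\mathcal S$. Moreover, there are affine subspaces $A_j\subset\mathrm{gl}(V)$ such that*

$$\mathcal Z=\{(N_1,\dots,N_r)\in A_1\times\cdots\times A_r\mid [N_i,N_j]=0\text{ for all }i,j\}.$$

*Proof.* The group $G$ fixes the type, so it acts on $\mathcal S$. Given a point of $\mathcal S$, apply Lemma 4.1 to the gradings $\tilde Y^0$ and $Y^0$ of $W$. Both commute with the triples by Theorem 2.4(iii), so the resulting $g$ lies in $G$. By (2.7), it is the unique element of $G$ with $g\tilde Yg^{-1}=Y$. It is unipotent and polynomial in $Y$, so $g^{-1}$ is polynomial in $Y$ as well. This gives a polynomial inverse to $G\times\mathcal Z\to\mathcal S$.

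When $Y=\tilde Y$, each remaining equation other than $[N_i,N_j]=0$ is affine-linear in a single $N_j$. These equations define the $A_j$. □

*Example* 4.3. If $r=1$ there are no commutators, and $\mathcal S\cong G\times A_1$ is an affine space. This recovers the vector bundle of [1, Lemmas 6.48 and 6.50].

*Example* 4.4. If $r=2$ and $W$ is pure, then $\mathrm{gl}_{-1}(W)=0$. So $G$ is trivial, and $N_1=\hat N_1$ by (E3). The equation $[N_1,N_2]=0$ is then linear, and $\mathcal S$ is again an affine space.

*Example* 4.5. The word "variety" must in general allow reducible ones. Let $V$ have basis $e_0,\dots,e_3$, put $\tilde Ye_i=2ie_i$, and let $W$ be the filtration graded by $\tilde Y$. The system $(W,0,0;\tilde Y)$ has trivial triples, and $A_1=A_2=E_{-2}(\operatorname{ad}\tilde Y)$. Write

$$N_je_3=a_je_2,\qquad N_je_2=b_je_1,\qquad N_je_1=c_je_0.$$

Then $\mathcal Z\subset K^6$ is defined by $a_1b_2=a_2b_1$ and $b_1c_2=b_2c_1$. It is the union of the locus $b=0$ and the locus where $a,b,c\in K^2$ span at most a line. Neither contains the other.

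## Appendix A. Proof of Theorem 2.4

The theorem is Deligne's, and so is the method of correcting a grading one weight at a time. Accounts of the one-variable case can be found in [11, 9, 1, 3, 4]. We arrange the computation so that it gives existence and uniqueness together. Functoriality then follows from uniqueness by the familiar device of turning a morphism into an automorphism of a direct sum.

A.1. **Proof of (i).** Since $Y$ is diagonalizable and preserves $W$, each $W_{k-1}$ has a $Y$-stable complement in $W_k$. So there is a grading $Y'$ of $W$ which commutes with $Y$. Fix one, with triple $(\hat N,H,\hat N^+)$, and put

$$\mathfrak u_k=E_0(\operatorname{ad}Y)\cap E_{-k}(\operatorname{ad}Y'),\qquad \mathfrak u=\bigoplus_{k\ge1}\mathfrak u_k.$$

By Lemma 4.1, the map $g\mapsto g^{-1}Y'g$ is a bijection from $1+\mathfrak u$ to the set of gradings of $W$ which commute with $Y$. Since $gNg^{-1}-\hat N\in\mathrm{gl}_{-1}(W)$, the triple of $g^{-1}Y'g$ is $g^{-1}(\hat N,H,\hat N^+)g$. Equation (2.5) for this grading thus reads

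$$[\hat N^+,\,gNg^{-1}-\hat N]=0. \tag{A.1}$$

The two entries of the bracket have weights $2$ and $-2$ for $\operatorname{ad}Y$. For $\operatorname{ad}Y'$, the first has weight zero and the second has only negative weights. So the left side of (A.1) lies in $\mathfrak u$. If $g=1+\sum_k\gamma_k$ with $\gamma_k\in\mathfrak u_k$, its component in $\mathfrak u_k$ is

$$-[\hat N^+,[\hat N,\gamma_k]]+R_k,$$

where $R_k\in\mathfrak u_k$ depends only on $\gamma_1,\dots,\gamma_{k-1}$.

The operator $\operatorname{ad}\hat N^+\circ\operatorname{ad}\hat N$ preserves $\mathfrak u_k\subset E_k(\operatorname{ad}H)$. On the weight $k$ space of an irreducible $\mathrm{sl}_2$-module of highest weight $n\ge k\ge1$, it acts by $(n+k)(n-k+2)/4\neq0$. It is therefore invertible on $\mathfrak u_k$. Solving for $\gamma_1,\gamma_2,\dots$ in turn shows that (A.1) has exactly one solution. □

A.2. **Functoriality.** A *morphism* of one-variable systems is a linear map which respects the filtrations $W$ and intertwines the operators $N$ and the gradings $Y$.

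*Claim.* A morphism $T$ also intertwines the gradings $Y'(N,Y)$ and their triples.

The direct sum of the source and target is a one-variable system. By uniqueness in (i), its grading $Y'$ and its triple are the direct sums of those of the summands. The map $(v,w)\mapsto(v,w+Tv)$ is an automorphism of this system. By uniqueness again, it commutes with $Y'$ and with the triple, which proves the claim. ◇

A.3. **Proof of (ii).** Axioms (a)–(d) pass to $(W,N_1,\dots,N_{r-1})$, and $Y'$ grades $W^{r-1}$. For the rest of (e) we apply the claim twice.

First let $U=W^k_\ell$ with $k<r-1$. By (c), (d) and (e), the restriction of $(W^{r-1},N_r;Y)$ to $U$ is a one-variable system, and the inclusion $U\to V$ is a morphism. So $Y'$ and its triple preserve $U$.

Next let $j<r$. By (a), (d) and (e), $N_j$ is a morphism

$$(W^{r-1}_\bullet,N_r;Y)\to(W^{r-1}_{\bullet-2},N_r;Y+2).$$

The grading attached to the target is $Y'+2$, with the same triple. So $[Y',N_j]=-2N_j$, and $N_j$ commutes with the triple. □

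A.4. **Proof of (iii).** Write $S^j=(W,N_1,\dots,N_j;Y^j)$. Call a linear map an *endomorphism* of $S^j$ if it preserves $W^0,\dots,W^j$ and commutes with $N_1,\dots,N_j$ and $Y^j$.

The members of the $j$-th triple commute with $Y^{j-1}$, and hence preserve $W^{j-1}$. By §A.3 applied to $S^j$, they are endomorphisms of $S^{j-1}$. By the claim, an endomorphism of $S^i$ with $i\ge1$ commutes with $Y^{i-1}$ and with the $i$-th triple, and so is an endomorphism of $S^{i-1}$. Descending from $i=j-1$, we find that the $j$-th triple commutes with all the earlier triples and with $Y^0$. □

## References

[1] Patrick Brosnan, Gregory Pearlstein, and Colleen Robles. Nilpotent cones and their representation theory. arXiv:1602.00249, 2016. Numbering follows the version dated January 21, 2016.

[2] Eduardo Cattani, Aroldo Kaplan, and Wilfried Schmid. Degeneration of Hodge structures. *Ann. of Math. (2)*, 123(3):457–535, 1986.

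[3] Qianyu Chen and Bradley Dirks. On $V$-filtration, Hodge filtration and Fourier transform. arXiv:2111.04622, 2021.

[4] Mark Andrea de Cataldo, Yoon-Joo Kim, and Christian Schnell. Meromorphic group actions and the support theorem for Lagrangian fibrations. arXiv:2607.12312, 2026.

[5] David H. Collingwood and William M. McGovern. *Nilpotent orbits in semisimple Lie algebras.* Van Nostrand Reinhold, New York, 1993. (Background on standard triples.)

[6] Pierre Deligne. La conjecture de Weil. II. *Inst. Hautes Études Sci. Publ. Math.*, 52:137–252, 1980.

[7] Pierre Deligne. Letter to E. Cattani and A. Kaplan, 1993. Cited through [11, 8, 1].

[8] Kazuya Kato. On SL(2)-orbit theorems. *Kyoto J. Math.*, 54(4):841–861, 2014.

[9] Gregory J. Pearlstein. Degenerations of mixed Hodge structure. *Duke Math. J.*, 110(2):217–251, 2001.

[10] Wilfried Schmid. Variation of Hodge structure: the singularities of the period mapping. *Invent. Math.*, 22:211–319, 1973.

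[11] Christine Schwarz. Relative monodromy weight filtrations. *Math. Z.*, 236(1):11–21, 2001.
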